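\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sim}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}

\title{Homogeneous chaos kernels, the four-fifths law and intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a stationary, isotropic and incompressible random field on $\R^3$ which obeys Kolmogorov's four-fifths law and is intermittent. The field is a sum of Wiener--It\^o integrals of orders one and two. Their kernels are homogeneous functions, modulated by an arbitrary stationary random measure $\e$ of finite intensity. If $\e$ has no atoms, it is both the Duchon--Robert dissipation of the field and the limit of the viscous dissipation of smooth approximations. For lognormal $\e$ we obtain the exact asymptotics of the structure functions and a form of the refined similarity hypothesis. We also determine which scaling exponents are compatible with the four-fifths law. The results are kinematic: no equation of motion is imposed.
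\end{abstract}

\noindent\textbf{AMS Classification:} 60G60, 60G18, 60G57, 76F55

\section{Introduction}

A random vector field $\{u(x),x\in\R^3\}$ is called \emph{stationary} if its law is invariant under translations. It is \emph{isotropic} if $\{Ru(R^{-1}x)\}$ has the same law as $\{u(x)\}$ for each $R\in O(3)$, and \emph{incompressible} if $\operatorname{div}u=0$. Write $\delta_ru(x)=u(x+r)-u(x)$ and $\hat r=r/|r|$. The statistical theory of turbulence describes the velocity of a fluid by such a field, and requires two further properties as $r\to0$. The first is the \emph{four-fifths law} of \citet{K41},
\begin{equation}\label{eq:45}
\E(\delta_ru\cdot\hat r)^3\sim-\tfrac45\,\bar\e\,|r|,
\end{equation}
where $\bar\e>0$ is the mean energy dissipation. The second is \emph{intermittency},
\begin{equation}\label{eq:interm}
\E|\delta_ru\cdot\hat r|^p\sim C_p|r|^{\zeta(p)},\qquad\text{with $\zeta$ nonlinear and $\zeta(3)=1$}.
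\end{equation}
\citet{K62} and \citet{Ob} attributed (\ref{eq:interm}) to fluctuations of the dissipation, which they took to be lognormal. This leads to
\begin{equation}\label{eq:zeta}
\zeta(p)=\frac p3-\frac{\mu}{18}\,p(p-3)
\end{equation}
for a parameter $\mu>0$. See \citet{Fr} for background.

One can leave the equations of motion aside and ask whether any random field has all these properties at once. A Gaussian field satisfies neither (\ref{eq:45}) nor (\ref{eq:interm}). The lognormal dissipation itself was constructed by \citet{Ka}, following \citet{Ma}. The problem of constructing the velocity was taken up by \citet{RV08}. They obtained multifractal vector fields with asymmetric increments, but did not reconcile the asymmetry with incompressibility. \citet{CRV} proposed an incompressible candidate based on the exponential of a Gaussian matrix field. The evidence for its skewness and intermittency is numerical and perturbative (\citet{PGC}). The closest rigorous result is that of \citet{CGRV}, who constructed a skewed and intermittent scalar field in dimension one, where there is no incompressibility constraint. To our knowledge, the problem in dimension three has remained open.

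In this paper we solve it. Our starting point is an idea of \citet{BT}, who used a class of kernels introduced by \citet{MO}. In a multiple Wiener--It\^o integral, self-similarity and stationarity of the increments require only that the kernel be homogeneous and translation covariant. It need not be a product of powers, and its shape is at our disposal. We index the noise by the group of similarities of $\R^3$, and consider
\[
u(x)=\int A(\lambda)a_\lambda(x)\,(W_1+W_2)(d\lambda)+\iint G(\lambda,\lambda')\,b_\lambda(x)\,W_1(d\lambda)W_2(d\lambda').
\]
Here $a_\lambda$ and $b_\lambda$ are rescaled copies of two divergence-free fields, and $A^3$ is a local average of a given random measure $\e$. We use the freedom in the second kernel twice. The shape $b$ produces a nonzero third moment. The factor $G$ is chosen so that this moment is \emph{linear} in $\e$, although $u$ is homogeneous of degree $1/3$ in $\e$.

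We obtain (\ref{eq:45}) for every stationary $\e$ of finite intensity (Theorem \ref{Thm:45}). For lognormal $\e$ we obtain (\ref{eq:interm})--(\ref{eq:zeta}) and a form of the refined similarity hypothesis (Theorem \ref{Thm:K62}). These two theorems answer the question. The construction also gives results that go beyond averages. If $\e$ has no atoms, the four-fifths law holds locally, with $\e$ itself in place of $\bar\e$ (Theorem \ref{Thm:local}). Moreover $\e$ is the limit of $\nu|\nabla u^\nu|^2$ for smooth fields $u^\nu\to u$ (Theorem \ref{Thm:visc}). Finally, we characterize all possible functions $\zeta$ (Theorem \ref{Thm:all}). We do not claim that $u$ solves the Euler or Navier--Stokes equations.

Several ingredients have antecedents. Wiener--Hermite expansions were used in turbulence by \citet{MS}. Weighting wavelets by a cascade or by a measure goes back to \citet{Be} and \citet{BS}; see \citet{Mu} for a continuous version in dimension one. Deterministic incompressible fields with nonzero energy flux were given by \citet{Ey94} and \citet{CCFS}.

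Section 2 collects the facts that we quote. Section 3 constructs the kernels and the field. Section 4 estimates the moments and proves the four-fifths law. Section 5 identifies the dissipation, and Section 6 treats intermittency.

\section{Brief review of dissipation measures and Wiener chaos}

Throughout, $B(x,s)$ is the open ball of center $x$ and radius $s$, and $|\cdot|$ also denotes volume. The letters $c,C$ stand for positive constants whose values may change from line to line.

\begin{Def}
A \emph{dissipation measure} is a stationary random Radon measure $\e$ on $\R^3$ with $\E\,\e(dx)=\bar\e\,dx$, where $0<\bar\e<\infty$. It is \emph{diffuse} if it has a.s.\ no atoms. Its local averages are
\[
\e_s(x)=\frac{\e(B(x,s))}{|B(x,s)|},\qquad \e_s=\e_s(0).
\]
\end{Def}

The main example is Gaussian multiplicative chaos. For the next statement see \citet{RV10} and \citet{RhV}.

\begin{Pro}\label{Pro:GMC}
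Let $0<\mu<6$. The function $\mu\log_+(1/|x|)$ is the covariance of a generalized Gaussian field $X$ on $\R^3$. The measure $\e(dx)=\bar\e\,e^{X(x)-\E X(x)^2/2}dx$, defined by regularization, is a diffuse isotropic dissipation measure. One has $\E\e_s^q<\infty$ for all $s>0$ and all real $q<6/\mu$. For $0<\sigma\le1$,
\begin{equation}\label{eq:ssi}
\{\sigma^{-3}\e(\sigma E)\}_{E\subset B(0,1/2)}\overset{d}{=}\{e^{\Omega_\sigma}\e(E)\}_{E\subset B(0,1/2)},
\end{equation}
where $\Omega_\sigma$ is independent of $\e$ and normal, with mean $-\frac\mu2\log\frac1\sigma$ and variance $\mu\log\frac1\sigma$.
\end{Pro}

We call this $\e$ \emph{lognormal}. By (\ref{eq:ssi}),
\begin{equation}\label{eq:epsmom}
\E\e_\ell^q=(2\ell)^{-\mu q(q-1)/2}\,\E\e_{1/2}^q,\qquad \ell\le1/2,\quad q<6/\mu .
\end{equation}

\citet{DR} associate a dissipation with a rough velocity field as follows. Take $\phi\in C_c^\infty(\R^3)$ with integral one, put $\phi_\ell=\ell^{-3}\phi(\cdot/\ell)$, and set
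\begin{equation}\label{eq:DR}
D_\ell(u)(x)=\frac14\int\nabla\phi_\ell(r)\cdot\delta_ru(x)\,|\delta_ru(x)|^2\,dr .
\end{equation}
The dissipation is the limit of $D_\ell(u)$ as $\ell\to0$, when it exists. For $L^3$ weak solutions of the Euler equations it is the defect in the local energy balance. \citet{Ey03} related it to a local four-fifths law.

Finally, let $W_1,W_2,W_3$ be independent Gaussian white noises with a nonatomic $\sigma$-finite control measure $m$. For $f_j\in L^2(m)$ and $g\in L^2(m\otimes m)$, put
\[
X_j=\int f_j\,dW_j,\qquad X_{12}=\iint g\,dW_1dW_2,\qquad X=X_1+X_2+X_3+X_{12}.
\]
We need three facts.
\begin{enumerate}
\item $\E X^2=\sum_j\|f_j\|^2+\|g\|^2$.
\item For each $p>0$ there are constants depending only on $p$ such that
\begin{equation}\label{eq:hyper}
c_p(\E X^2)^{p/2}\le\E|X|^p\le C_p(\E X^2)^{p/2}.
\end{equation}
See Chapters 5 and 6 of \citet{Ja}.
\item If $f_3=0$, then
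\begin{equation}\label{eq:third}
\E X^3=6\,\E X_1X_2X_{12}=6\iint f_1(\lambda)f_2(\lambda')g(\lambda,\lambda')\,m(d\lambda)m(d\lambda').
\end{equation}
Indeed, every other monomial of degree three in $X_1,X_2,X_{12}$ is odd in $W_1$ or in $W_2$.
\end{enumerate}

\section{Eddy kernels and the velocity field}

\subsection{General kernels}

Let $\Sim$ be the group of similarities $\lambda=(y,s,R)\in\R^3\times(0,\infty)\times O(3)$, acting by $\lambda x=y+sRx$. We always write $\lambda=(y,s,R)$ and $\lambda'=(y',s',R')$. The measure
\[
m(d\lambda)=s^{-4}\,dy\,ds\,dR,
\]
where $dR$ is the Haar probability measure, is left invariant.

\begin{Def}
An \emph{eddy} is a smooth divergence-free vector field $v$ with compact support in $B(0,1)$. For $\lambda\in\Sim$ we put $v_\lambda(x)=s^{1/3}R\,v(\lambda^{-1}x)$.
\end{Def}

Each $v_\lambda$ is divergence-free, and $(v_{\lambda'})_\lambda=v_{\lambda\lambda'}$. The kernel $(x,\lambda)\mapsto v_\lambda(x)$ is homogeneous of degree $1/3$, in the sense that
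\begin{equation}\label{eq:homo}
v_{\gamma\lambda}(\gamma x)=\sigma^{1/3}O\,v_\lambda(x),\qquad\gamma=(z,\sigma,O)\in\Sim .
\end{equation}
We shall often use the bound
\begin{equation}\label{eq:eddybound}
|\delta_rv_\lambda(x)|\le C\|v\|_{C^1}\,s^{1/3}\Big(1\wedge\frac{|r|}s\Big)\,1_{\{y\in B(x,s)\cup B(x+r,s)\}} .
\end{equation}

For smooth compactly supported fields $v^1,v^2,v^3$, define
\begin{equation}\label{eq:beta}
\beta(v^1,v^2,v^3)=\frac1{4\pi}\iint\prod_{n=1}^3\Big[(v^n(x)-v^n(z))\cdot(x-z)\Big]\frac{dx\,dz}{|x-z|^7}.
\end{equation}
The next proposition is the analogue for eddies of the classical form of the third-order structure tensor (\citet{MY}).

\begin{Pro}\label{Pro:tensor}
If $v^1,v^2,v^3$ are eddies, then for all $r,w\in\R^3$,
\begin{equation}\label{eq:tensor}
\int_\Sim\prod_{n=1}^3\big(\delta_rv^n_\lambda(0)\cdot w\big)\,m(d\lambda)=\beta(v^1,v^2,v^3)\,(r\cdot w)|w|^2 .
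\end{equation}
The integral converges absolutely, and $|\beta(v^1,v^2,v^3)|\le C\prod_n\|v^n\|_{C^1}$.
\end{Pro}

\begin{proof}
Call the integral $T(r,w)$. By (\ref{eq:eddybound}), it is dominated by
\[
C|w|^3\prod_n\|v^n\|_{C^1}\int_0^\infty(1\wedge|r|/s)^3\,ds,
\]
so it converges absolutely and locally uniformly in $r$. By (\ref{eq:homo}) and left invariance, $T(\sigma Or,Ow)=\sigma T(r,w)$ for $\sigma>0$ and $O\in O(3)$. A cubic form in $w$ which is invariant under the orthogonal maps fixing $r\neq0$ is a combination of $(r\cdot w)^3$ and $(r\cdot w)|w|^2$. Hence, for some constants $\alpha$ and $\beta$,
\[
T(r,w)=\alpha\,(r\cdot w)^3|r|^{-2}+\beta\,(r\cdot w)|w|^2 .
\]

We show that $\alpha=0$. Write $T(r,w)=\sum T_{ijk}(r)w_iw_jw_k$ with $T_{ijk}$ symmetric. Fix $(s,R)$ and put $f^n=v^n_{(0,s,R)}$. Integration in $y$ produces the symmetrization of
\[
t_{ijk}(r)=\int\delta_rf^1_i(z)\,\delta_rf^2_j(z)\,\delta_rf^3_k(z)\,dz .
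\]
Expanding the product gives eight terms, two of which do not depend on $r$. In each of the other six, after a translation of $z$, exactly one factor depends on $r$, and that factor is divergence-free. Therefore $\sum\partial_i\partial_j\partial_kt_{ijk}=0$. Integrating in $(s,R)$, we get $\sum\partial_i\partial_j\partial_kT_{ijk}=0$ in the sense of distributions. The term with $\beta$ is linear in $r$ and does not contribute, while
\[
\sum\partial_i\partial_j\partial_k\big(r_ir_jr_k|r|^{-2}\big)=6|r|^{-2},\qquad r\ne0 .
\]
Thus $\alpha=0$.

To identify $\beta$, take $r=w$ of length one, and substitute $z=\lambda^{-1}0$ and $h=R^{-1}r/s$. This gives
\[
\beta=\frac1{4\pi}\int\frac{dh}{|h|^4}\int\prod_{n=1}^3\big(\delta_hv^n(z)\cdot\hat h\big)\,dz,
\]
which is (\ref{eq:beta}).
\end{proof}

\subsection{A kernel with nonzero flux}

A double integral needs a kernel which is spread around the diagonal $\lambda=\lambda'$. Let $U$ be a compact neighborhood of the identity of $\Sim$ contained in $\{|y|\le1,\ 1/2\le s\le2\}$. Set
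\[
\kappa=\frac{1_U}{m(U)},\qquad \bar a=\int\kappa(\lambda)\,a_\lambda\,m(d\lambda).
\]
By left invariance,
\begin{equation}\label{eq:abar}
\int\kappa(\lambda^{-1}\lambda')\,a_{\lambda'}\,m(d\lambda')=\bar a_\lambda .
\end{equation}

\begin{Pro}\label{Pro:flux}
There are eddies $a,b$ and a neighborhood $U$ such that $\bar a$ is an eddy and $6\beta(a,\bar a,b)=-4/5$.
\end{Pro}

\begin{proof}
Let $a=(\partial_2\psi,-\partial_1\psi,0)$, where $\psi\in C_c^\infty(\R^3)$ is not zero. The matrix $M=\int aa^{\mathsf T}dz$ is nonzero and has $M_{33}=0$, so it is not a multiple of the identity. For $x$ outside the support of $a$, put
\[
F(x)=\int\frac{(a(z)\cdot h)^2\,h}{|h|^7}\,dz,\qquad h=x-z .
\]
Then
\[
\curl F(x)=2\int\frac{(a(z)\cdot h)\,(a(z)\times h)}{|h|^7}\,dz .
\]
For a unit vector $\omega$, it follows that $t^5\curl F(t\omega)\to2(M\omega)\times\omega$ as $t\to\infty$. The limit is nonzero when $\omega$ is not an eigenvector of $M$. So we can choose $\phi\ge0$ in $C_c^\infty$, supported away from the support of $a$, with $\int\phi\,|\curl F|^2>0$.

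Let $b_0=\curl(\phi\curl F)$. Since $a$ and $b_0$ have disjoint supports, the integrand of $\beta(a,a,b_0)$ vanishes unless one of $x,z$ lies in each support. Hence
\[
\beta(a,a,b_0)=\frac1{2\pi}\int b_0\cdot F\,dx=\frac1{2\pi}\int\phi\,|\curl F|^2\,dx>0 .
\]
A common dilation preserves this sign, so we may assume that $a$ and $b_0$ are supported in $B(0,1/2)$. As $U$ shrinks to the identity, $\bar a$ is eventually an eddy and tends to $a$ in $C^1$. By Proposition \ref{Pro:tensor}, $\beta(a,\bar a,b_0)>0$ for small $U$. Take for $b$ the appropriate negative multiple of $b_0$.
\end{proof}

We fix $a$, $b$ and $U$ for the rest of the paper. They do not depend on $\e$.

\subsection{Kernels modulated by a measure}

Let $\e$ be a dissipation measure. Let $W_1,W_2,W_3$ be independent white noises on $(\Sim,m)$, independent of $\e$. Stochastic integrals are taken conditionally on $\e$, and $\E_\e$ denotes conditional expectation given $\e$. Define
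\begin{equation}\label{eq:AG}
A(\lambda)=\e_{4s}(y)^{1/3},\qquad G(\lambda,\lambda')=\frac{\e_s(y)}{A(\lambda)A(\lambda')}\,\kappa(\lambda^{-1}\lambda'),
\end{equation}
with $G=0$ when $\e_s(y)\kappa(\lambda^{-1}\lambda')=0$.

If $\lambda^{-1}\lambda'\in U$, then $|y'-y|\le s$ and $s/2\le s'\le2s$, so that $B(y,s)\subset B(y',4s')$. Consequently $\e_s(y)^{1/3}\le8A(\lambda')$. Also $\e_s(y)^{1/3}\le4A(\lambda)$. Thus $G$ is well defined, $G(\lambda,\lambda')\le128A(\lambda)\kappa(\lambda^{-1}\lambda')$, and
\begin{equation}\label{eq:Gbound}
\int G(\lambda,\lambda')^2\,m(d\lambda')\le CA(\lambda)^2 .
\end{equation}

\begin{Def}\label{Def:u}
For an interval of scales $I\subset(0,\infty)$, let
\begin{equation}\label{eq:u}
\begin{split}
u^I(x)={}&\int_{s\in I}A(\lambda)\,a_\lambda(x)\,(W_1+W_2)(d\lambda)\\
&+\iint_{s\in I}G(\lambda,\lambda')\,b_\lambda(x)\,W_1(d\lambda)W_2(d\lambda').
\end{split}
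\end{equation}
The \emph{velocity field associated with $\e$} is $u=u^{(0,1]}$.
\end{Def}

Since $\E A(\lambda)^2\le\bar\e^{2/3}$, the bounds (\ref{eq:eddybound}) and (\ref{eq:Gbound}) give
\[
\E|u^I(x)|^2\le C\int_Is^{2/3}\frac{ds}s,\qquad
\E|\delta_ru^I(x)|^2\le C\int_Is^{2/3}\Big(1\wedge\frac{|r|}s\Big)^2\frac{ds}s .
\]
So $u^I$ is defined and mean-square continuous when $I$ is bounded, and we take a measurable version. The increments $\delta_ru^I$, obtained by differencing the kernels, are defined for every $I$.

\begin{Pro}\label{Pro:inv}
Write $u^I[\e]$ for the field built from a fixed realization $\e$. For $\gamma=(z,\sigma,O)\in\Sim$, let $\e^\gamma(E)=\sigma^{-3}\e(\gamma E)$. Then, for $\theta>0$,
\begin{equation}\label{eq:equiv}
\{u^{\sigma I}[\e](\gamma x)\}_x\overset{d}{=}\{\sigma^{1/3}O\,u^I[\e^\gamma](x)\}_x,\qquad u^I[\theta\e]=\theta^{1/3}u^I[\e].
\end{equation}
The pair $(u,\e)$ is stationary, and it is isotropic if $\e$ is. Almost surely, $\operatorname{div}u=0$ in the sense of distributions.
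\end{Pro}

\begin{proof}
Replace $(\lambda,\lambda')$ by $(\gamma\lambda,\gamma\lambda')$ in (\ref{eq:u}). This preserves the law of the noises and the value of $\kappa(\lambda^{-1}\lambda')$. The first identity then follows from (\ref{eq:homo}) and $\e_{\sigma s}(\gamma y)=\e^\gamma_s(y)$. The second is clear from (\ref{eq:AG}). Stationarity and isotropy are the case $\sigma=1$. By the stochastic Fubini theorem, $\int u\cdot\nabla\varphi\,dx=0$ a.s.\ for each test function $\varphi$, since the same is true of $a_\lambda$ and $b_\lambda$.
\end{proof}

\section{Moments of the increments}

\subsection{Absolute moments}

\begin{Lem}\label{Lem:block}
Let $p>0$, $t>0$ and $I\subset(t/2,t]$. Then
\begin{align*}
(\E_\e|u^I(x)|^p)^{1/p}&\le C_p\,t^{1/3}\,\e_{5t}(x)^{1/3},\\
(\E_\e|\delta_ru^I(x)|^p)^{1/p}&\le C_p\,t^{1/3}\Big(1\wedge\frac{|r|}t\Big)\big(\e_{5t}(x)+\e_{5t}(x+r)\big)^{1/3}.
\end{align*}
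\end{Lem}

\begin{proof}
By (\ref{eq:hyper}) we may take $p=2$. The set $\{s\in(t/2,t],\ y\in B(x,s)\}$ has $m$-measure $\frac{4\pi}3\log2$, and $A(\lambda)^3\le C\e_{5t}(x)$ on it. Now use (\ref{eq:eddybound}) and (\ref{eq:Gbound}).
\end{proof}

The following theorem transfers the scaling of $\e$ to the velocity.

\begin{Thm}\label{Thm:mom}
Let $p>0$ and $0<|r|=\ell\le1$.
\begin{enumerate}
\item For every unit vector $w$,
\begin{equation}\label{eq:lower}
\E_\e|\delta_ru(0)\cdot w|^p\ge c_p\,(\ell\e_\ell)^{p/3}.
\end{equation}
\item Suppose that $\E(t\e_t)^{p/3}\le Ct^\zeta$ for $t\le1$, where $0<\zeta<p$. Then $\E|u(0)|^p<\infty$. For all intervals $I\subset(0,1]$ and all $K\ge1$,
\begin{equation}\label{eq:upper}
\E|\delta_ru^I(0)|^p\le C\ell^\zeta\times
\begin{cases}
1&\text{always},\\
K^{-\zeta}&\text{if }I\subset(0,\ell/K],\\
K^{\zeta-p}&\text{if }I\subset(K\ell,1],
\end{cases}
\end{equation}
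with $C$ independent of $r$, $I$ and $K$.
\end{enumerate}
For $p=3$, the assumption in part 2 always holds with $\zeta=1$.
\end{Thm}

\begin{proof}
For part 1, it suffices by (\ref{eq:hyper}) to take $p=2$. Keep only the first-order integral, and only those $\lambda$ with $\ell/3\le s\le\ell/2$ and $|y|<s$. For such $\lambda$ we have $a_\lambda(r)=0$. Also $B(y,4s)\supset B(0,\ell)$, so that $A(\lambda)^3\ge\e_\ell/8$. Since
\[
\iint(a_\lambda(0)\cdot w)^2\,dy\,dR=\tfrac13s^{11/3}\|a\|_{L^2}^2,
\]
we obtain (\ref{eq:lower}).

For part 2, cut $I$ into the pieces $J=I\cap(t/2,t]$, where $t=2^{-j}$ and $j\ge0$. A ball of radius $5t$ is covered by a fixed number of balls of radius $t$. Hence Lemma \ref{Lem:block} and stationarity give
\[
\E|u^J(0)|^p\le Ct^\zeta,\qquad\E|\delta_ru^J(0)|^p\le Ct^\zeta(1\wedge\ell/t)^p .
\]
Sum over the pieces, using Minkowski's inequality if $p\ge1$ and subadditivity if $p<1$. The series are geometric on both sides of $t=\ell$, because $0<\zeta<p$.
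\end{proof}

For $p=3$ the same sum converges over all dyadic $t$. So $\delta_ru^{(0,\infty)}$ also has a finite third moment.

\subsection{The four-fifths law}

Apply (\ref{eq:third}) to the field (\ref{eq:u}). The cube roots cancel by the choice of $G$, and we obtain
\begin{equation}\label{eq:key}
\E_\e\big(\delta_ru^I(x)\cdot w\big)^3=\iint_{s,s'\in I}\e_s(y)\,\Gamma_{x,r}(\lambda,\lambda')\,m(d\lambda)m(d\lambda'),
\end{equation}
where
\[
\Gamma_{x,r}(\lambda,\lambda')=6\,\kappa(\lambda^{-1}\lambda')\,(\delta_ra_\lambda(x)\cdot w)\,(\delta_ra_{\lambda'}(x)\cdot w)\,(\delta_rb_\lambda(x)\cdot w).
\]
The function $\Gamma$ is not random, so (\ref{eq:key}) is linear in $\e$. By (\ref{eq:eddybound}), for any interval $J$,
\begin{equation}\label{eq:Gammabound}
\iint_{s\in J}|\Gamma_{x,r}|\,dm\,dm\le C|w|^3\int_J(1\wedge|r|/s)^3\,ds .
\end{equation}
By (\ref{eq:abar}) and Propositions \ref{Pro:tensor} and \ref{Pro:flux},
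\begin{equation}\label{eq:Gammatotal}
\iint\Gamma_{x,r}\,dm\,dm=-\tfrac45(r\cdot w)|w|^2 .
\end{equation}

\begin{Thm}\label{Thm:45}
For every dissipation measure $\e$, the field $u$ has a finite third moment, and
\[
\E\big(\delta_ru(0)\cdot w\big)^3=-\tfrac45\,\bar\e\,(r\cdot w)|w|^2+O(|r|^3|w|^3).
\]
In particular, (\ref{eq:45}) holds. For $u^{(0,\infty)}$ the identity holds without error term, for all $r$.
\end{Thm}

\begin{proof}
Take expectations in (\ref{eq:key}), using $\E\e_s(y)=\bar\e$. For $I=(0,\infty)$ the result is (\ref{eq:Gammatotal}). For $I=(0,1]$ we must remove the region $\max(s,s')>1$. There $\Gamma$ vanishes unless $s>1/2$, so this region contributes $O(|r|^3|w|^3)$ by (\ref{eq:Gammabound}).
\end{proof}

\begin{Eg}
Let $\e(dx)=\bar\e\,dx$. Then $A$ is constant and both kernels in (\ref{eq:u}) are homogeneous. By (\ref{eq:equiv}), the field $x\mapsto\delta_xu^{(0,\infty)}(0)$ is isotropic and self-similar with index $1/3$, and it has stationary increments. It is incompressible and satisfies the four-fifths law exactly at all scales. It thus realizes the scaling of Kolmogorov's 1941 theory.
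\end{Eg}

\section{Limit theorems for the dissipation}

We now show that $\e$ is the dissipation of the sample field, and not only of its moments. Throughout this section $\varphi$ is a continuous function with compact support. Both limit theorems rest on a conditional law of large numbers.

\begin{Lem}\label{Lem:LLN}
Let $\e$ be diffuse and $L\ge1$. There is a function $\rho=\rho_{\e,\varphi,L}$, with $\rho(t)\to0$ as $t\to0$, which has the following property. Let $t\le1$, and let $f$ be a measurable random field such that:
\begin{enumerate}
\item given $\e$, the restrictions of $f$ to two sets at distance greater than $Lt$ are independent;
\item $\int_Q(\E_\e f(x)^2)^{1/2}dx\le L\,\e(Q^*)$ for every cube $Q$ of side $t$, where $Q^*$ is the $Lt$-neighborhood of $Q$.
\end{enumerate}
Then $\E\big|\int\varphi\,(f-\E_\e f)\,dx\big|\le\rho(t)$.
\end{Lem}

\begin{proof}
Let $\mathcal K$ be the closed $(L+2)$-neighborhood of the support of $\varphi$. Tile $\R^3$ by cubes $Q$ of side $t$, and keep those meeting this support. Let $J_Q=\int_Q\varphi f\,dx$. By Minkowski's inequality, $\E_\e J_Q^2\le C\e(Q^*)^2$. Given $\e$, each $J_Q$ is uncorrelated with all but a bounded number of the others. The sets $Q^*$ have bounded overlap. Therefore the conditional variance of $\sum J_Q$ is at most
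\[
C\sum_Q\e(Q^*)^2\le C\,\e(\mathcal K)\,\omega(t),\qquad\omega(t)=\sup_x\e\big(\mathcal K\cap B(x,(L+2)t)\big).
\]
Since $\e$ has no atoms and $\mathcal K$ is compact, $\omega(t)\to0$ a.s. Also $\omega(t)\le\e(\mathcal K)$. By dominated convergence, we can take $\rho(t)=C\,\E\sqrt{\e(\mathcal K)\omega(t)}$.
\end{proof}

\subsection{The local four-fifths law}

\begin{Thm}\label{Thm:local}
Let $\e$ be a diffuse dissipation measure. For all $h,w\in\R^3$, as $\ell\to0$,
\begin{equation}\label{eq:local}
\frac1\ell\int\varphi(x)\big(\delta_{\ell h}u(x)\cdot w\big)^3dx\longrightarrow-\frac45(h\cdot w)|w|^2\int\varphi\,d\e\quad\text{in }L^1(\mathbb P).
\end{equation}
Moreover, for every mollifier $\phi$ in (\ref{eq:DR}),
\[
\int\varphi\,D_\ell(u)\,dx\longrightarrow\int\varphi\,d\e\quad\text{in }L^1(\mathbb P).
\]
\end{Thm}

\begin{proof}
We may assume that $|h|=|w|=1$. Let $J_\ell$ be the left side of (\ref{eq:local}). Fix $K>1$, and suppose that $K\ell\le1$. Let
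\[
f(x)=\ell^{-1}\big(\delta_{\ell h}u^{(\ell/K,K\ell]}(x)\cdot w\big)^3,\qquad J_{\ell,K}=\int\varphi f\,dx .
\]
By H\"older's inequality and (\ref{eq:upper}) with $p=3$ and $\zeta=1$,
\begin{equation}\label{eq:trunc}
\E|J_\ell-J_{\ell,K}|\le CK^{-1/3},
\end{equation}
where $C$ does not depend on $\ell$ or $K$.

Given $\e$, the variable $f(x)$ involves only the noise at positions within distance $3K\ell$ of $x$. By Lemma \ref{Lem:block} with $p=6$,
\[
(\E_\e f(x)^2)^{1/2}\le C_K\,\ell^{-3}\e\big(B(x,C_K\ell)\big).
\]
So Lemma \ref{Lem:LLN} applies with $t=\ell$ and with $L$ depending only on $K$. It gives $J_{\ell,K}-\E_\e J_{\ell,K}\to0$ in $L^1$ as $\ell\to0$.

To compute the conditional mean, apply the similarity $(x,\ell,\mathrm{Id})$ in (\ref{eq:key}). We get
\[
\E_\e f(x)=\int\ell^{-3}k_K\Big(\frac{z-x}\ell\Big)\,\e(dz),
\]
where
\[
k_K(z)=\iint_{s,s'\in(1/K,K]}\frac{1_{B(y,s)}(z)}{|B(y,s)|}\,\Gamma_{0,h}\,dm\,dm .
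\]
The function $k_K$ is bounded and has compact support. Since $\varphi$ is uniformly continuous, it follows that
\[
\E_\e J_{\ell,K}\longrightarrow\Big(\int k_K\,dz\Big)\int\varphi\,d\e\quad\text{in }L^1 .
\]
By (\ref{eq:Gammabound}) and (\ref{eq:Gammatotal}), $\int k_K\,dz\to-\frac45h\cdot w$ as $K\to\infty$. Together with (\ref{eq:trunc}), this proves (\ref{eq:local}).

Polarizing (\ref{eq:local}) in $w$, we find that
\[
\frac1\ell\int\varphi\,\delta_{\ell h}u_i\,\delta_{\ell h}u_j\,\delta_{\ell h}u_k\,dx\longrightarrow-\frac4{15}\big(h_i1_{j=k}+h_j1_{i=k}+h_k1_{i=j}\big)\int\varphi\,d\e .
\]
Summing over $j=k$ gives
\[
\frac1\ell\int\varphi\,\delta_{\ell h}u\,|\delta_{\ell h}u|^2dx\longrightarrow-\frac43\,h\int\varphi\,d\e .
\]
By (\ref{eq:upper}), the $L^1$ norm of the left side is at most $C|h|$. We may therefore integrate against $\frac14\nabla\phi(h)\,dh$. Since $\int h\cdot\nabla\phi(h)\,dh=-3$, the second statement follows.
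\end{proof}

\begin{Rem}
No averaging over directions is needed in (\ref{eq:local}). The theorem shows in particular that the Duchon--Robert dissipation of $u$ is a.s.\ nonnegative, and that $\e$ is a.s.\ a function of $u$.
\end{Rem}

\subsection{Vanishing viscosity}

In Kolmogorov's theory the dissipation is $\nu|\nabla u|^2$, where $\nu$ is the viscosity. To recover $\e$ in this way, we stop the cascade at the scale where the local Reynolds number is of order one. This scale depends on the point, as in the picture of \citet{PV}.

\begin{Thm}\label{Thm:visc}
Let $\e$ be a dissipation measure. For each $\nu>0$ there is a stationary incompressible field $u^\nu$ with smooth sample paths, isotropic if $\e$ is, such that
\[
\nu\,\E|\nabla u^\nu(0)|^2=\bar\e,\qquad\lim_{\nu\to0}\E|u^\nu(0)-u(0)|^3=0 .
\]
If $\e$ is diffuse, then as $\nu\to0$,
\begin{equation}\label{eq:visc}
\nu\int\varphi\,|\nabla u^\nu|^2dx\longrightarrow\int\varphi\,d\e\quad\text{in }L^1(\mathbb P).
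\end{equation}
\end{Thm}

\begin{proof}
\emph{Step 1: the cutoff.} For a large constant $M$, put
\[
\chi(\lambda)=1\{s\le1,\ s\,\e(B(y,4s))>M^3\nu^3\}.
\]
Define $u_1^\nu$ as $u$, with $a_\lambda$ and $b_\lambda$ multiplied by $\chi(\lambda)$. Then $\nu\E_\e|\nabla u_1^\nu(x)|^2=\int f_\lambda(x)\,m(d\lambda)$, where
\[
f_\lambda(x)=\nu\chi(\lambda)\Big(2A(\lambda)^2|\nabla a_\lambda(x)|^2+|\nabla b_\lambda(x)|^2\int G(\lambda,\lambda')^2m(d\lambda')\Big).
\]
The function $f_\lambda$ is supported in $B(y,s)$. We have $\int|\nabla a_\lambda|^2dx=s^{5/3}\|\nabla a\|_{L^2}^2$, and likewise for $b$. So by (\ref{eq:Gbound}),
\[
\int f_\lambda\,dx\le C\nu\chi(\lambda)\,s^{-1/3}\,\e(B(y,4s))^{2/3}.
\]
Set
\[
k_1(x,z)=\int\frac{1_{B(y,4s)}(z)}{\e(B(y,4s))}\,f_\lambda(x)\,m(d\lambda),\qquad\theta(z)=\int k_1(x,z)\,dx,
\]
so that $\nu\E_\e|\nabla u_1^\nu(x)|^2=\int k_1(x,z)\,\e(dz)$.

We claim that $\theta\le1$ if $M$ is large. Substitute $y=z+s\xi$ with $|\xi|<4$, and let $\psi_\xi(s)=s\,\e(B(z+s\xi,4s))$. Then
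\[
\theta(z)\le C\nu\int_{|\xi|<4}d\xi\int_0^1\psi_\xi(s)^{-1/3}\,1\{\psi_\xi(s)>M^3\nu^3\}\,\frac{ds}s .
\]
The balls $B(z+s\xi,4s)$ increase with $s$, so $\psi_\xi(s)/s$ is nondecreasing. Let $s_0>0$ be the infimum of the set where $\psi_\xi>M^3\nu^3$. Then $\psi_\xi(s)\ge(s/s_0)M^3\nu^3$ for $s>s_0$. The inner integral is thus at most $3/(M\nu)$, and $\theta\le C/M$. We fix $M$, independently of $\nu$, so that $\theta\le1$.

\emph{Step 2: the dissipation range.} We supply the missing fraction $1-\theta(z)$ at the scale
\[
\eta(z)=\sup\{s\le1:\ s\,\e(B(z,s))\le\nu^3\}.
\]
Let $F_\lambda=\{z\in B(y,s/2):\ \eta(z)/2<s\le\eta(z)\}$. For every $z$, the set $\{\lambda:z\in F_\lambda\}$ has $m$-measure $\frac\pi6\log2$. With $c_0^{-1}=\frac\pi6\log2\,\|\nabla a\|_{L^2}^2$, define $H\ge0$ and $u^\nu$ by
\begin{gather*}
H(\lambda)^2=c_0\,\nu^{-1}s^{-5/3}\int_{F_\lambda}(1-\theta)\,d\e,\\
u^\nu(x)=u_1^\nu(x)+\int H(\lambda)\,a_\lambda(x)\,W_3(d\lambda).
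\end{gather*}
Then
\begin{equation}\label{eq:transport}
\nu\E_\e|\nabla u^\nu(x)|^2=\int k(x,z)\,\e(dz),\qquad\int k(x,z)\,dx=1,
\end{equation}
where
\[
k(x,z)=k_1(x,z)+c_0(1-\theta(z))\int1_{F_\lambda}(z)\,s^{-5/3}|\nabla a_\lambda(x)|^2\,m(d\lambda).
\]
A similarity of scale $s$ contributes to $k(x,z)$ only if $|x-z|<5s$, and only scales $s\le1$ occur.

If $z\in F_\lambda$, then $F_\lambda\subset B(z,s)$ and $s\le\eta(z)$. Hence $\e(F_\lambda)\le\nu^3/s$. Using also $\e(F_\lambda)\le\e(B(y,4s))$, we obtain
\begin{equation}\label{eq:Hbound}
H(\lambda)^2\le c_0\,\nu^2s^{-8/3},\qquad H(\lambda)\le CA(\lambda).
\end{equation}

\emph{Step 3: first properties.} Given $\e$, the scales which contribute to $u^\nu$ on a bounded set are bounded below, and the amplitudes are bounded. So all mean-square derivatives exist, and $u^\nu$ has a smooth version by the Sobolev embedding. Stationarity, isotropy and incompressibility follow as in Proposition \ref{Pro:inv}.

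By (\ref{eq:transport}), the integral of $\nu\E_\e|\nabla u^\nu|^2$ over $B(0,n)$ lies between $\e(B(0,n-5))$ and $\e(B(0,n+5))$. Taking expectations and letting $n\to\infty$ gives $\nu\E|\nabla u^\nu(0)|^2=\bar\e$.

Next,
\[
\E_\e|u^\nu(0)-u(0)|^2\le C\int_{s\le1}\big((1-\chi)A^2+H^2\big)\big(|a_\lambda(0)|^2+|b_\lambda(0)|^2\big)\,dm .
\]
By (\ref{eq:Hbound}), the first factor in the integrand tends to zero for each $\lambda$ and is at most $CA^2$. The integral with $A^2$ in place of this factor belongs to $L^{3/2}(\mathbb P)$, by Minkowski's inequality and $\E A^3=\bar\e$. Dominated convergence and (\ref{eq:hyper}) now give $u^\nu(0)\to u(0)$ in $L^3$.

\emph{Step 4: proof of (\ref{eq:visc}).} Fix $t<1$. Write $u^\nu=u'+u''$ and $k=k'+k''$, according to whether $s\le t$ or $s>t$. By (\ref{eq:Gbound}) and (\ref{eq:Hbound}),
\begin{equation}\label{eq:large}
\E\int k''(x,z)\,\e(dz)=\nu\E|\nabla u''(x)|^2\le C_t\,\nu .
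\end{equation}
By the Cauchy--Schwarz inequality, we may therefore replace $\nu|\nabla u^\nu|^2$ in (\ref{eq:visc}) by $f=\nu|\nabla u'|^2$.

Given $\e$, the field $f$ has range of dependence at most $4t$. By (\ref{eq:hyper}),
\[
(\E_\e f(x)^2)^{1/2}\le C\,\E_\e f(x)=C\int k'(x,z)\,\e(dz).
\]
In view of (\ref{eq:transport}), Lemma \ref{Lem:LLN} applies with $L$ independent of $t$ and $\nu$. Let $\omega_\varphi$ be the modulus of continuity of $\varphi$. Then (\ref{eq:transport}) and (\ref{eq:large}) give
\[
\E\Big|\int\varphi\,\E_\e f\,dx-\int\varphi\,d\e\Big|\le C\omega_\varphi(5t)+C_t\,\nu .
\]
Altogether, the upper limit as $\nu\to0$ of the $L^1$ distance in (\ref{eq:visc}) is at most $\rho(t)+C\omega_\varphi(5t)$. Let $t\to0$.
\end{proof}

\section{Intermittency}

\subsection{The Kolmogorov--Obukhov field}

Besides (\ref{eq:zeta}), \citet{K62} postulated that $\log\e_\ell$ is approximately normal. He also postulated that a velocity increment over a distance $\ell$, divided by $(\ell\e_\ell)^{1/3}$, has a law which depends neither on $\ell$ nor on $\e_\ell$. This is the \emph{refined similarity hypothesis}. Part 3 below is an asymptotic form of these two statements.

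\begin{Thm}\label{Thm:K62}
Let $\e$ be lognormal with $0<\mu<4$, and let $\zeta$ be given by (\ref{eq:zeta}). Fix a unit vector $h$ and put $X_\ell=\delta_{\ell h}u(0)\cdot h$. The field $u$ is stationary, isotropic and incompressible, and the following hold as $\ell\to0$.
\begin{enumerate}
\item $\E X_\ell^3=-\frac45\bar\e\,\ell+O(\ell^3)$.
\item For $0<p<3+6/\mu$, there is $C_p\in(0,\infty)$ such that $\E|X_\ell|^p\sim C_p\,\ell^{\zeta(p)}$.
\item There is a random variable $V$, not a.s.\ zero, and an independent standard normal variable $N$, such that
\[
(V_\ell,N_\ell):=\left(\frac{X_\ell}{(\ell\e_\ell)^{1/3}},\ \frac{\log\e_\ell+\frac\mu2\log\frac1\ell}{\sqrt{\mu\log\frac1\ell}}\right)\overset{d}{\longrightarrow}(V,N).
\]
\end{enumerate}
\end{Thm}

\begin{proof}
The invariance properties and part 1 come from Proposition \ref{Pro:inv} and Theorem \ref{Thm:45}.

Let $p$ be as in part 2. Since $\mu<4$, we have $p/3<6/\mu$ and $0<\zeta(p)<p$. By (\ref{eq:epsmom}), $\E(t\e_t)^{p/3}$ is a constant multiple of $t^{\zeta(p)}$ for $t\le1/2$. So both parts of Theorem \ref{Thm:mom} are available.

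For $K\ge1$, let $X_{\ell,K}=\delta_{\ell h}u^{(0,K\ell]}(0)\cdot h$ and $\ell_K=1/(22K)$. The variable $X_{\ell,K}$ involves $\e$ only inside $B(0,11K\ell)$. For $\ell=\sigma\ell_K$ with $\sigma\le1$, relations (\ref{eq:ssi}) and (\ref{eq:equiv}) therefore give
\begin{equation}\label{eq:exact}
(X_{\ell,K},\ \e_\ell)\overset{d}{=}\big((\sigma e^{\Omega_\sigma})^{1/3}X_{\ell_K,K},\ e^{\Omega_\sigma}\e_{\ell_K}\big),
\end{equation}
where $\Omega_\sigma$ is independent of $(X_{\ell_K,K},\e_{\ell_K})$.

We have $\E(\sigma e^{\Omega_\sigma})^{p/3}=\sigma^{\zeta(p)}$. So $\ell^{-\zeta(p)}\E|X_{\ell,K}|^p$ does not depend on $\ell\le\ell_K$. On the other hand, by (\ref{eq:upper}),
\[
\ell^{-\zeta(p)}\,\E|X_\ell-X_{\ell,K}|^p\le CK^{\zeta(p)-p}.
\]
Since $K$ is arbitrary, the bounded function $\ell^{-\zeta(p)}\E|X_\ell|^p$ has a limit as $\ell\to0$. The limit is positive by (\ref{eq:lower}). This proves part 2.

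For part 3, put $V_{\ell,K}=X_{\ell,K}/(\ell\e_\ell)^{1/3}$, and let $\mathcal L_K$ be the law of $V_{\ell_K,K}$. The factor $e^{\Omega_\sigma}$ in (\ref{eq:exact}) cancels in this ratio. Hence, for fixed $K$, the law of $(V_{\ell,K},N_\ell)$ converges to $\mathcal L_K\otimes\mathcal N(0,1)$ as $\ell\to0$.

It remains to control the scales above $K\ell$. Choose $q\in(0,1/3)$ so small that
\[
\tau:=2q-\tfrac\mu2\,q(1+2q)>0,
\]
which is possible because $\mu<4$. For $\ell\le t\le1$ we claim that
\begin{equation}\label{eq:ratio}
\E(\e_{6t}/\e_\ell)^q\le C\,(t/\ell)^{\mu q(1+2q)/2}.
\end{equation}
If $6t\le1/2$, then by (\ref{eq:ssi}) the ratio has the law of $\e_{1/2}/\e_{\ell/(12t)}$. The Cauchy--Schwarz inequality and (\ref{eq:epsmom}), with exponent $-2q$, then give (\ref{eq:ratio}). If $6t>1/2$, the same two tools apply directly.

Cut $(K\ell,1]$ into dyadic pieces $J\subset(t/2,t]$. By Lemma \ref{Lem:block} and (\ref{eq:ratio}),
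\[
\E\left|\frac{\delta_{\ell h}u^J(0)}{(\ell\e_\ell)^{1/3}}\right|^{3q}\le C(\ell/t)^{2q}\,\E(\e_{6t}/\e_\ell)^q\le C(\ell/t)^\tau .
\]
Since $3q<1$, summation gives $\E|V_\ell-V_{\ell,K}|^{3q}\le CK^{-\tau}$, uniformly in $\ell\le\ell_K$. The laws of $(V_\ell,N_\ell)$ are thus Cauchy in the Prokhorov metric as $\ell\to0$. Their limit is also the limit of $\mathcal L_K\otimes\mathcal N(0,1)$, so it is a product law.

Finally, $\E_\e V_\ell^2\ge c$ by (\ref{eq:lower}). Together with (\ref{eq:hyper}) and the Paley--Zygmund inequality, this gives $\mathbb P(|V_\ell|\ge c)\ge c$ for some $c>0$. So $V$ is not a.s.\ zero.
\end{proof}

\begin{Rem}
The range of $p$ in part 2 cannot be enlarged, except possibly at its endpoint. Indeed, $\zeta(p)<0$ for $p>3+6/\mu$, and no stationary field with a finite $p$-th moment has a negative exponent.

Theorems \ref{Thm:local} and \ref{Thm:visc} apply to this field. It also has a finite range of dependence, because the lognormal measure does and only bounded scales occur in $u$. In particular it is ergodic.
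\end{Rem}

\subsection{All admissible exponents}

Many alternatives to (\ref{eq:zeta}) have been proposed. We show that the four-fifths law and incompressibility exclude none of them, apart from those already excluded by elementary moment inequalities. The proof uses a cascade whose weights change from one generation to the next. Related constructions appear in the inverse problems of \citet{Ba}.

\begin{Thm}\label{Thm:all}
Let $\zeta:[1,\infty)\to\R$ satisfy $\zeta(3)=1$. The following are equivalent.
\begin{enumerate}
\item There is a stationary, isotropic and incompressible field $u$, with finite moments of all orders, which satisfies (\ref{eq:45}) and
\[
\E|\delta_ru(0)|^p=|r|^{\zeta(p)+o(1)}\quad\text{as }r\to0,\qquad\text{for all }p\ge1 .
\]
\item $\zeta$ is concave and nondecreasing, and $\zeta(p)/p$ is nonincreasing.
\end{enumerate}
In that case $u$ can be taken to be the field associated with a diffuse dissipation measure.
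\end{Thm}

\begin{proof}
Assume statement 1. By H\"older's inequality, $\zeta$ is concave and $\zeta(p)/p$ is nonincreasing. Stationarity and finiteness of the moments give $\zeta\ge0$. A nonnegative concave function on a half-line is nondecreasing.

Now assume statement 2. Then $0<\zeta(p)\le p\zeta(1)\le p$. Extend $\zeta$ by $\zeta(p)=p\zeta(1)$ on $[0,1]$; the extension is concave. Put $\tau(q)=\zeta(3q)-q$. This function is concave on $[0,\infty)$, with $\tau(0)=\tau(1)=0$ and $\tau(q)\ge-q$. It suffices to construct a diffuse isotropic dissipation measure such that
\begin{equation}\label{eq:goal}
\E\e_\ell^q=\ell^{\tau(q)+o(1)}\quad\text{as }\ell\to0,\qquad\text{for all }q>0 .
\end{equation}
Statement 1 then follows from Theorem \ref{Thm:45} and from Theorem \ref{Thm:mom}, whose second part applies with any exponent in $(0,\zeta(p))$.

Let $q_1=1,q_2,q_3,\dots$ enumerate the positive rationals. Let $L_i(q)=c_i-\alpha_iq$ be a supporting line of $\tau$ at $q_i$. Thus $L_i\ge\tau$, $c_i\ge0$, and $\inf_iL_i=\tau$ on $(0,\infty)$. For $n\ge2$ put
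\[
Z_n=\sum_i2^{-i}n^{-L_i(1)}\in[1/2,1].
\]
Let $Y_n$ take the value $n^{\alpha_i}/Z_n$ with probability $2^{-i}n^{-c_i}$ for $i\ge1$, and the value $0$ with the remaining probability. Then $\E Y_n^q=Z_n^{-q}\sum_i2^{-i}n^{-L_i(q)}$. Therefore
\begin{equation}\label{eq:Y}
\E Y_n=1,\qquad\E Y_n^q=n^{-\tau(q)+o(1)}\ \text{ as }n\to\infty,\qquad(\E Y_n^q)^{1/q}\le2n .
\end{equation}

The cubes of generation $n$ are those of the grid of mesh $1/n!$. Attach independent weights to all cubes, distributed as $Y_n$ in generation $n\ge2$ and equal to one in generation $1$. Let $\Pi_Q$ be the product of the weights of $Q$ and of its ancestors. Let $\e^{(n)}$ be the measure with density $\Pi_Q$ on each cube $Q$ of generation $n$. For such a cube,
\[
\e^{(n+k)}(Q)=|Q|\,\Pi_Q\,M_k,
\]
where $(M_k)_{k\ge0}$ is a martingale independent of $\Pi_Q$, with $M_0=1$.

Put $\varrho=n!/(n+k)!\le1/k!$. The difference $M_k-M_{k-1}$ is an average of $\varrho^{-3}$ terms, which are independent and centered given the earlier generations. By (\ref{eq:Y}), each term has $L^q$ norm at most $2^{k+1}\varrho^{-1}$ for $q\ge2$. The Marcinkiewicz--Zygmund and Minkowski inequalities give
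\[
\|M_k-M_{k-1}\|_{L^q}\le C_q\,2^k\varrho^{1/2}\le C_q\,2^k(k!)^{-1/2}.
\]
So the limit $M_\infty$ has mean one, and each of its moments is bounded uniformly in $n$. It follows that $c_q\le\E M_\infty^q\le C_q$ for every $q>0$.

The measures $\e^{(n)}$ converge vaguely a.s.\ to a measure $\e^{(\infty)}$. By Fatou's lemma its mean is at most Lebesgue measure, so it does not charge the boundaries of the cubes. Hence $\e^{(\infty)}(Q)=|Q|\Pi_QM_\infty$. By (\ref{eq:Y}), for $Q$ of generation $n$,
\begin{equation}\label{eq:cube}
\E\big(\e^{(\infty)}(Q)/|Q|\big)^q=(n!)^{-\tau(q)+o(1)} .
\end{equation}
Since $\tau(2)\ge-2$, the sum of $\E\,\e^{(\infty)}(Q)^2$ over the cubes of generation $n$ in a unit cube tends to zero. So there are no atoms.

Translate $\e^{(\infty)}$ by an independent uniform vector in $[0,1]^3$, and then apply an independent uniform element of $O(3)$. The result is a diffuse isotropic dissipation measure $\e$ with $\bar\e=1$. If $1/(n+1)!<\ell\le1/n!$, any ball of radius $\ell$ is covered by $27$ cubes of generation $n$ and contains a cube of generation $n+2$. Since $\log((n+2)!)/\log(n!)\to1$, relation (\ref{eq:cube}) implies (\ref{eq:goal}).
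\end{proof}

\begin{Eg}
The exponents of \citet{SL},
\[
\zeta(p)=\frac p9+2\Big(1-(2/3)^{p/3}\Big),
\]
satisfy statement 2. They are therefore realized, for all $p\ge1$ at once, by a stationary, isotropic and incompressible field for which the four-fifths law holds both in the mean and locally.
\end{Eg}

\end{document}
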